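# Maximal irredundant sets of a graph can be enumerated in incremental polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that lists the maximal irredundant sets of an arbitrary graph in incremental polynomial time and polynomial space. It was open whether an output-polynomial algorithm exists. For hypergraphs none exists unless P = NP. We also show that an $n$-vertex graph has at most $1.9186^n$ maximal irredundant sets, and that they can be listed in time $O(1.9186^n)$ and polynomial space.

## 1. Introduction

Let $G=(V,E)$ be a graph on $n$ vertices. A *private neighbour* of $x\in S$ with respect to $S$ is a vertex $p$ with $N[p]\cap S=\{x\}$, where $p=x$ is allowed. The set $S$ is *irredundant* if each of its vertices has a private neighbour. We call the inclusion-maximal irredundant sets *solutions* and denote their number by $M$.

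### Previous results

In 2015 Uno asked for the complexity of enumerating the maximal irredundant sets of a hypergraph [4]. Boros and Makino [6] showed that there is no output-polynomial algorithm unless P = NP. The case of graphs remained open:

> Can the maximal irredundant sets of a graph be enumerated in time polynomial in $n+M$?

This question is posed by Conte, Kanté, Marino and Uno [8] and by Castelo, Chalopin, Defrain and Vilmin [7]. Positive answers were known for:

- split graphs [4, 7];
- graphs of bounded degeneracy [8];
- permutation and circular-permutation graphs [3];
- strongly orderable graphs [7].

Castelo et al. showed that co-bipartite graphs are as hard as general graphs. They expected the general problem to be intractable, and proved this for the companion problem of minimal redundant sets. Minimal dominating sets, which are special maximal irredundant sets, cannot be enumerated in output-polynomial time under the Exponential Time Hypothesis [12].

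In terms of $n$ alone, the bound $M=O(1.9341^n)$ was known for claw-free graphs [11]. To our knowledge, no bound $O(c^n)$ with $c<2$ was known for general graphs. The minimum and maximum size of a solution, $\mathrm{ir}(G)$ and $\mathrm{IR}(G)$, were known to be computable in polynomial space and time $O^*(1.99914^n)$ and $O^*(1.9369^n)$, respectively [2].

### New results

**Theorem A.** The maximal irredundant sets of any graph can be listed deterministically, without repetition and in space $n^{O(1)}$, with either of the following guarantees.

1. The total time is $M^{11}n^{O(1)}$.
2. For every $q\le M$, the first $q$ solutions are output within time $q^{30}n^{O(1)}$, and the algorithm halts within time $M^{30}n^{O(1)}$.

Part 1 answers the question affirmatively, and part 2 gives incremental polynomial time. We have not optimised the exponents.

**Theorem B.** Every graph has $M\le 1.9186^n$. The solutions can be listed without repetition in time $O(1.9186^n)$ and polynomial space. Hence $\mathrm{ir}(G)$ and $\mathrm{IR}(G)$ can be computed within the same bounds.

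This improves both polynomial-space bounds of [2], as well as the bound of [11] for claw-free graphs.

### Method

One step of our algorithm resembles the idea that Abu-Khzam, Fernau and Mann [1] used to enumerate minimal Roman dominating functions. Such a function is determined by a core, its set of vertices of value 2. The possible cores are exactly the sets satisfying a private-neighbour condition. That condition is easy to test and is inherited by subsets, so cores can be generated without dead ends.

We too enumerate cores that need only satisfy a private-neighbour condition. Once their private neighbours are chosen, the rest of the set is forced. This cannot be done on the whole graph, since irredundant sets can be exponentially more numerous than maximal ones. We do it inside the one-vertex step of the scheme of Lawler, Lenstra and Rinnooy Kan [13], which was applied to irredundance in [7, 8].

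The main new ingredient shows that only polynomially many candidates then arise: *a set in which every vertex has two private neighbours has size at most $4\log_2 M$.* Its proof uses the symmetry of adjacency, which hypergraphs lack.

Theorem B is proved by measure and conquer [9]. As in [1], undecided and undominated vertices are charged separately. All proofs are self-contained.

## 2. Preliminaries

Logarithms are to base 2. Write $u\sim v$ if $u\in N[v]$. This relation is symmetric and reflexive. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$. Fix an order $v_1,\dots,v_n$ of $V$.

A *witness map* of $S$ is a map $p:S\to V$ such that
$$y\sim p(x)\iff y=x\qquad\text{for all }x,y\in S.$$
A set is irredundant exactly when it has a witness map, and witness maps are injective. The following two facts are immediate.

- **Heredity.** A private neighbour of $x$ with respect to $S$ is also one with respect to every subset of $S$ containing $x$. So subsets of irredundant sets are irredundant.
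- **Symmetry.** If $p$ is a witness map of $S$, then $p^{-1}$ is a witness map of $p(S)$. So $p(S)$ is irredundant.

For irredundant $S$, let $w_S$ be the witness map that sends each vertex to its smallest private neighbour. Let $\operatorname{ext}(S)$ be the solution obtained from $S$ by scanning $v_1,\dots,v_n$ and adding each vertex that keeps the set irredundant. Both are computable in polynomial time. By heredity, maximality can be tested by trying single vertices.

A set $C$ is *doubly irredundant* if each of its vertices has at least two private neighbours with respect to $C$.

## 3. Doubly irredundant sets are small

**Lemma 1.** Let $(S_i^0,S_i^1)$, $i\in I$, be pairs of vertex sets such that $S_\sigma=\bigcup_{i\in I}S_i^{\sigma(i)}$ is irredundant for every $\sigma\in\{0,1\}^I$. Suppose the sets $\operatorname{ext}(S_\sigma)$ take at most $m$ distinct values. Then one of them contains $S_i^0\cup S_i^1$ for at least $|I|-\log m$ indices $i$.

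*Proof.* Some value $F$ is taken by at least $2^{|I|}/m$ choices of $\sigma$. Suppose $F$ contains $S_i^0\cup S_i^1$ for exactly $t$ indices. At every other index, the condition $S_\sigma\subseteq F$ determines $\sigma(i)$. Hence $2^{|I|}/m\le 2^t$. ∎

**Lemma 2 (doubling).** There is an algorithm that takes a doubly irredundant set $C$, partitioned into blocks $C_1,\dots,C_r$, and runs in time $2^r n^{O(1)}$ and polynomial space. It generates a sequence of solutions and returns a doubly irredundant set $D$. If the sequence has $m$ distinct members, then $|D|=2|C''|$, where $C''$ is a union of at least $r-2\log m$ blocks.

*Proof.* For each $c\in C$ choose distinct private neighbours $a(c)$ and $b(c)$. These $2|C|$ vertices are distinct.

*Step 1.* Consider the pairs $(a(C_i),b(C_i))$ for $1\le i\le r$. Each union $S_\sigma$ is the image of a witness map of $C$, so it is irredundant by symmetry. Generate all the sets $\operatorname{ext}(S_\sigma)$. Keep one, $F$, for which
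$$J=\{i: a(C_i)\cup b(C_i)\subseteq F\}$$
is largest. By Lemma 1, $|J|\ge r-\log m$.

Put $C'=\bigcup_{i\in J}C_i$ and $Q=a(C')\cup b(C')\subseteq F$. For $c\in C'$ define $d(c)=w_F(a(c))$ and $e(c)=w_F(b(c))$. Then
$$N[c]\cap Q=\{a(c),b(c)\},\qquad N[d(c)]\cap Q=\{a(c)\},\qquad N[e(c)]\cap Q=\{b(c)\}. \tag{1}$$
In particular, the $3|C'|$ vertices $c,d(c),e(c)$ with $c\in C'$ are distinct.

*Step 2.* Consider the pairs $(C_i,\ d(C_i)\cup e(C_i))$ for $i\in J$. By (1), each union formed from these pairs is irredundant:

- if the first set is chosen at $i$, then each $c\in C_i$ has private neighbour $a(c)$;
- if the second is chosen, then $d(c)$ and $e(c)$ have private neighbours $a(c)$ and $b(c)$, respectively.

Generate the extensions of all these unions. Keep one, $F'$, for which
$$J'=\{i\in J: C_i\cup d(C_i)\cup e(C_i)\subseteq F'\}$$
is largest. By Lemma 1, $|J'|\ge r-2\log m$.

Put $C''=\bigcup_{i\in J'}C_i$ and return $D=d(C'')\cup e(C'')$. Then $|D|=2|C''|$.

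Let $c\in C''$. By (1), $a(c)$ is a private neighbour of $d(c)$ with respect to $D$. So is $w_{F'}(d(c))$, since $D\subseteq F'$. These two vertices differ: $a(c)\sim c$, whereas $w_{F'}(d(c))\not\sim c$ because $c\in F'-d(c)$. Likewise, $b(c)$ and $w_{F'}(e(c))$ are distinct private neighbours of $e(c)$. Thus $D$ is doubly irredundant.

Each step generates at most $2^r$ solutions and stores only the best one so far. ∎

**Corollary 3.** Every doubly irredundant set has size at most $4\log M$.

*Proof.* Apply Lemma 2, with singleton blocks, to a doubly irredundant set of maximum size $k$. Since $m\le M$, we get $k\ge |D|\ge 2(k-2\log M)$. ∎

This is tight up to the constant factor. A disjoint union of $k$ edges has $M=2^k$ and a doubly irredundant set of size $k$.

## 4. Adding one vertex

Fix an irredundant set $F$ and a vertex $x\notin F$. Our aim is to list the maximal irredundant subsets of $F+x$ that contain $x$. Irredundance always refers to the whole graph $G$.

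Let $g=w_F$, and put
$$U=\{z\in F: g(z)\sim x\},\qquad Z=F\setminus U.$$
Then
$$N[g(z)]\cap(F+x)=\{z\}\qquad\text{for all }z\in Z. \tag{2}$$

A *core* is an irredundant set $Y$ with $x\in Y\subseteq U+x$. Write $Y=\{y_1,\dots,y_t\}$ in increasing order, and let $P_i$ be the set of private neighbours of $y_i$ with respect to $Y$.

A *selection* for $Y$ is a sequence $\tau=(c_1,\dots,c_j)$ with $0\le j\le t$ and $c_i\in P_i$. Put
$$Z(\tau)=\{z\in Z: z\not\sim c_i\text{ for all }i\le j\}.$$
The selection is *canonical* if, for each $i\le j$, the vertex $c_i$ is the smallest $c\in P_i$ with $N[c]\cap Z(\tau)=\emptyset$. A canonical selection is therefore determined by $Y$, $j$ and $Z(\tau)$.

An *item* is a pair $(Y,\tau)$ consisting of a core and a canonical selection for it. The item is *full* if $j=t$.

**Lemma 4.** Every maximal irredundant subset $S$ of $F+x$ containing $x$ equals $Y\cup Z(\tau)$ for exactly one full item $(Y,\tau)$.

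*Proof.* The set $Y=S\setminus Z$ is a core. Let $c_i$ be the smallest vertex of $P_i$ whose closed neighbourhood avoids $S\cap Z$. Such a vertex exists because $S$ is irredundant. For $\tau=(c_1,\dots,c_t)$ we have $S\cap Z\subseteq Z(\tau)$.

By (2), the assignments $y_i\mapsto c_i$ and $z\mapsto g(z)$ form a witness map of $Y\cup Z(\tau)$. Maximality of $S$ now gives $S\cap Z=Z(\tau)$. So $\tau$ is canonical and $S=Y\cup Z(\tau)$.

The item is unique because $S$ determines both $Y$ and $Z(\tau)$. ∎

**Lemma 5.** The items can be listed without repetition, with polynomial delay and in polynomial space.

*Proof.* The cores form a tree rooted at $\{x\}$, in which the parent of a core is obtained by deleting its largest vertex other than $x$.

For a fixed core, every prefix $\tau'$ of a canonical selection $\tau$ is canonical. To see this, note that $Z(\tau')\supseteq Z(\tau)$, and let $c_i$ be an entry of $\tau'$. Its closed neighbourhood avoids $Z(\tau')$ by definition. The closed neighbourhood of every smaller member of $P_i$ meets $Z(\tau)$, and hence meets $Z(\tau')$. Thus the canonical selections form a tree rooted at the empty sequence.

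Both kinds of tree have depth at most $n$, and the children of a node are found by testing at most $n$ candidates. Traverse the tree of cores depth first, and at each core traverse its tree of canonical selections. Every core has at least one item, given by the empty selection. ∎

It remains to count the items. Let $(Y,\tau)$ be an item with $\tau=(c_1,\dots,c_j)$, and put
$$W=\{c_1,\dots,c_j\}\cup g(Z(\tau)).$$
By (2), $W$ is the image of a witness map of $\{y_1,\dots,y_j\}\cup Z(\tau)$. So $W$ is irredundant by symmetry. The two *certificates* of the item are the solutions
$$F_1=\operatorname{ext}(Y),\qquad F_2=\operatorname{ext}(W).$$
Its two *exceptional sets* are
$$D_1=F_1\cap U,\qquad D_2=\{g(z): z\in Z,\ g(z)\in F_2,\ w_{F_2}(g(z))\ne z\}.$$
For fixed $F$ and $x$, the set $D_1$ depends only on $F_1$, and $D_2$ depends only on $F_2$.

**Lemma 6.**

(a) The exceptional sets of every item are doubly irredundant.

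(b) Let $\mathcal F$ be a family of at most $q$ solutions, and let $k\ge 0$. At most $(n+1)q^2 4^k$ items have both certificates in $\mathcal F$ and both exceptional sets of size at most $k$.

*Proof.* (a) Let $z\in D_1$. Since $D_1\subseteq F\cap F_1$, both $g(z)$ and $w_{F_1}(z)$ are private neighbours of $z$ with respect to $D_1$. They differ: $g(z)\sim x$, whereas $w_{F_1}(z)\not\sim x$ because $x\in F_1-z$.

Let $g(z)\in D_2$. Since $D_2\subseteq g(F)\cap F_2$, both $z$ and $w_{F_2}(g(z))$ are private neighbours of $g(z)$ with respect to $D_2$. They differ by the definition of $D_2$.

(b) There are at most $(n+1)q^2$ choices for the triple $(F_1,F_2,j)$. Fix one. Since $Y-x\subseteq D_1$, there are at most $2^k$ possibilities for $Y$.

The set
$$K=\{g(z): z\in Z,\ g(z)\in F_2,\ w_{F_2}(g(z))=z\}$$
is determined by $F_2$. We claim that
$$K\subseteq g(Z(\tau))\subseteq K\cup D_2. \tag{3}$$
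The second inclusion holds because $g(Z(\tau))\subseteq W\subseteq F_2$.

For the first inclusion, let $g(z)\in K$, so that $N[z]\cap F_2=\{g(z)\}$. Suppose $z\sim c_i$ for some $i\le j$. As $c_i\in F_2$, this forces $c_i=g(z)$, and hence $g(z)\sim y_i$. This contradicts (2), since $y_i\in (F+x)\setminus Z$. Therefore $z\in Z(\tau)$, which proves (3).

By (3) and the injectivity of $g$, there are at most $2^k$ possibilities for $Z(\tau)$. Finally, $Y$, $j$ and $Z(\tau)$ determine the item. ∎

By Corollary 3 and Lemma 6(a), we may take $q=M$ and $k=4\log M$ in Lemma 6(b) to count all items. This gives:

**Corollary 7.** For every $F$ and $x$ there are at most $(n+1)M^{10}$ items.

## 5. Output-polynomial time: proof of Theorem A(1)

Let $V_i=\{v_1,\dots,v_i\}$. A *node of level $i$* is a pair $(i,S)$, where $S$ is maximal among the irredundant subsets of $V_i$. The nodes of level $n$ correspond to the solutions. Maximality gives
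$$\operatorname{ext}(S)\cap V_i=S, \tag{4}$$
so each level has at most $M$ nodes.

For $i\ge1$, the *parent* of $(i,S)$ is $(i-1,F)$, where $F$ is obtained by greedily extending $S-v_i$ within $V_{i-1}$ in the fixed order. This defines a tree on all nodes, rooted at $(0,\emptyset)$.

Let $(i,S)$ be a child of $(i-1,F)$. If $v_i\notin S$, then $S$ is already maximal within $V_{i-1}$, so $S=F$. Otherwise $S$ is a maximal irredundant subset of $F+v_i$ containing $v_i$.

We can therefore list the children of $(i-1,F)$ as follows. First test the candidate $F$. Then list the items for $F$ and $x=v_i$, and test the candidate $Y\cup Z(\tau)$ for each full item. A test checks, in polynomial time, that the candidate gives a node of level $i$ with parent $(i-1,F)$. By Lemma 4, each child is found exactly once.

Traverse the tree depth first and output the sets at level $n$. The enumeration of a node's items is suspended while a child is explored. At most $n$ enumerations are active at a time, so the space is polynomial by Lemma 5.

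There are at most $(n+1)M$ nodes. By Lemma 5 and Corollary 7, each costs time $M^{10}n^{O(1)}$. ∎

## 6. Incremental polynomial time: proof of Theorem A(2)

The algorithm of Section 5 may process many items before its next output. We show that a long computation always reveals many solutions.

**Lemma 8.** Given an integer $\ell\ge0$ and a doubly irredundant set $C$ with $|C|>6\ell$, one can generate a sequence of solutions with more than $2^\ell$ distinct members in time $2^{6\ell}n^{O(1)}$ and polynomial space.

*Proof.* Partition $C$ into $r=6\ell+1$ blocks, each of size $s$ or $s+1$ for some $s\ge1$, and apply Lemma 2. If the returned set $D$ is larger than $C$, replace $C$ by $D$ and repeat. Otherwise stop. There are at most $n$ rounds.

Suppose the last round generates at most $2^\ell$ distinct solutions. Then its set $C''$ contains at least $4\ell+1$ blocks and omits at most $2\ell$. Hence
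$$|C''|\ge(4\ell+1)s>2\ell(s+1)\ge|C\setminus C''|.$$
This gives $|D|=2|C''|>|C|$, so the round was not the last, a contradiction. ∎

We now define a procedure $\mathcal S$ that *emits* solutions, possibly with repetitions. It runs the traversal of Section 5 and keeps one global counter $\ell$, initially $0$.

- On entering a node $(i,S)$, it emits $\operatorname{ext}(S)$.
- On generating an item, it emits both certificates. It then does the following for each of the two exceptional sets $D$: while $|D|>6\ell$, run Lemma 8 on $(\ell,D)$, emit the generated solutions, and increase $\ell$ by one.

These calls are valid by Lemma 6(a). The procedure is deterministic, uses polynomial space, and emits every solution.

**Lemma 9.** Let $q\ge1$. An initial segment of the run of $\mathcal S$ that emits at most $q$ distinct solutions takes time $q^{15}n^{O(1)}$.

*Proof.* Let $\mathcal F$ be the family of solutions emitted in the segment. Put $L=\lceil\log q\rceil$, so that $q\le2^L<2q$.

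A call to Lemma 8 with $\ell=L$ cannot finish within the segment, because it would emit more than $q$ distinct solutions. Thus $\ell\le L$ throughout. Each value of $\ell$ is used in at most one call, so all these calls together take time $q^6n^{O(1)}$.

By (4), at most $(n+1)q+1$ nodes are entered in the segment.

Consider any generated item, except possibly the last. Its certificates have been emitted, so they lie in $\mathcal F$. Its while-loops have ended, so its exceptional sets have size at most $6L$. By Lemma 6(b), each node has at most
$$(n+1)q^2 4^{6L}\le (n+1)2^{12}q^{14}$$
such items.

Apart from the calls to Lemma 8, the work per node and per item is polynomial in $n$. ∎

We remove repetitions by re-simulation, as in [5]. When $\mathcal S$ makes its $t$-th emission, run a second copy of $\mathcal S$ from the start through its first $t-1$ emissions. Output the current solution only if the second copy did not emit it.

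By Lemma 9 with $q=M\le2^n$, the counter $t$ needs $O(n)$ bits. So the space remains polynomial.

The $q$-th distinct solution is emitted within $T=q^{15}n^{O(1)}$ steps of $\mathcal S$. Up to that point there are at most $T$ re-simulations, each of at most $T$ steps. The solution is therefore output within time $q^{30}n^{O(1)}$. The same argument with $q=M$, applied to the whole run, bounds the halting time. ∎

## 7. Proof of Theorem B

We use a branching algorithm. A *state* is a pair $(A,X)$ of disjoint vertex sets, the chosen and the undecided vertices. A solution $S$ is *compatible* with the state if $A\subseteq S\subseteq A\cup X$. The initial state is $(\emptyset,V)$. To *include* $x\in X$ is to move it to $A$. To *exclude* it is to delete it from $X$.

For $x\in X$, $c\in V$ and $a\in A$, define
$$R(x)=N[x]\setminus N[A],\qquad X(c)=N[c]\cap X,\qquad P(a)=N[a]\setminus N[A-a].$$
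Every compatible solution $S$ has the following two properties.

- **(i)** For each $x\in S\cap X$ there is $c\in R(x)$ with $X(c)\cap S=\{x\}$.
- **(ii)** For each $a\in A$ there is $c\in P(a)$ with $X(c)\cap S=\emptyset$.

Call $x\in X$ *safe* if $X(c)=\{x\}$ for some $c\in R(x)$.

### The potential

Let $\alpha=1.713$, $\beta=1.12$ and $\gamma=\alpha\beta=1.91856$. Define
$$\mu=|N[X]\setminus N[A]|+\sum_{a\in A}\max\{0,|P(a)|-3\},\qquad \Phi=\alpha^{|X|}\beta^{\mu}\ge1.$$
Including or excluding a vertex lowers $|X|$ by one. It affects $\mu$ as follows.

- Excluding a vertex does not increase $\mu$.
- Including $x$ removes $R(x)$ from $N[X]\setminus N[A]$ and creates a new summand with $P(x)=R(x)$. So $\mu$ drops by at least $\min\{|R(x)|,3\}$, in addition to any decrease in the old summands. The old summands cannot increase.
- Including or excluding a safe vertex lowers $\mu$ by at least one. All other safe vertices remain safe.

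### The rules

A state is a *leaf* if $A$ is not irredundant or if $A\cup X$ is irredundant. In the first case no solution is compatible. In the second case only $A\cup X$ can be a compatible solution.

At any other state, apply the first applicable rule below. For each rule we bound $\rho$, the sum of the children's potentials divided by the current potential. We use
$$\alpha^{-1}<0.5838,\qquad \gamma^{-1}<0.5213,\qquad \gamma^{-2}<0.2717,\qquad \gamma^{-3}<0.1417.$$

**Rule 1.** Some $x\in X$ has $R(x)=\emptyset$. Exclude $x$, which is justified by (i). Here $\rho\le\alpha^{-1}$.

**Rule 2.** Some $x\in X$ has $|R(x)|\ge3$. Either exclude or include $x$. Here $\rho\le(1+\beta^{-3})/\alpha<1.712/\alpha<1$.

Rules 3–5 apply when there is a vertex $x\in X$ that is not safe. Then $|R(x)|\in\{1,2\}$, and $|X(c)|\ge2$ for every $c\in R(x)$.

**Rule 3.** $R(x)=\{c\}$. Either exclude $x$, or include $x$ and exclude $X(c)-x$. This is exhaustive by (i), and $\rho\le\alpha^{-1}(1+\gamma^{-1})<0.89$.

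**Rule 4.** $R(x)=\{c,c'\}$, and both $X(c)$ and $X(c')$ have size at least 3. There are three children:

- exclude $x$;
- include $x$ and exclude $X(c)-x$;
- include $x$ and exclude $X(c')-x$.

This is exhaustive by (i), and $\rho\le\alpha^{-1}(1+2\gamma^{-2})<0.91$.

**Rule 5.** $R(x)=\{c,c'\}$ and, after possibly swapping $c$ and $c'$, $X(c)=\{x,y\}$. The first child excludes $x$. The second includes $x$ and excludes $y$.

Suppose a compatible solution contains both $x$ and $y$. Then $c'$ is the private neighbour of $x$, so the solution avoids $X(c')-x$. In particular $y\notin X(c')$. Also, $y$ has a private neighbour in $R(y)\setminus R(x)$.

We therefore create a third child only if $y\notin X(c')$ and $R(y)\not\subseteq R(x)$. It includes $x$, includes $y$, and excludes $X(c')-x$. This lowers each of $|X|$ and $\mu$ by at least 3. Hence
$$\rho\le\alpha^{-1}+\gamma^{-2}+\gamma^{-3}<0.998.$$

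If none of Rules 1–5 applies, every vertex of $X$ is safe, and so has a private neighbour with respect to $A\cup X$. Since the state is not a leaf, some $a\in A$ has no private neighbour with respect to $A\cup X$. Thus $X(c)\neq\emptyset$ for every $c\in P(a)$. Moreover $P(a)\ne\emptyset$, because $A$ is irredundant. Fix such an $a$.

**Rule 6.** $|P(a)|\ge4$. Choose $c\in P(a)$ and $z\in X(c)$, and either exclude or include $z$. Including $z$ also lowers the summand of $a$ by at least one. Hence $\rho\le\gamma^{-1}(1+\beta^{-1})<0.99$.

**Rule 7.** $|P(a)|\le3$. Choose one vertex of $X(c)$ for each $c\in P(a)$. Let $z_1,\dots,z_t$, with $t\le3$, be the distinct chosen vertices. By (ii), no compatible solution contains all of them. For $1\le i\le t$, the $i$-th child includes $z_1,\dots,z_{i-1}$ and excludes $z_i$. Each of these moves is made on a safe vertex, so
$$\rho\le\gamma^{-1}+\gamma^{-2}+\gamma^{-3}<0.94.$$

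### Counting the leaves

Every rule has $\rho\le1$, and $\Phi\ge1$ always holds. By induction, the number of leaves is at most the initial potential, which is $\gamma^n$.

A solution compatible with a non-leaf state is compatible with one of its children. Each leaf has at most one compatible solution. Thus $M\le\gamma^n$.

The tree has depth at most $n$, so depth-first search takes time $\gamma^n n^{O(1)}=O(1.9186^n)$ and polynomial space.

At a leaf, output $S=A\cup X$ only if $S$ is a solution and the path from the root always enters the first child compatible with $S$. This can be checked in polynomial time, and each solution is then output exactly once. ∎

## 8. A consequence for hypergraphs

In a hypergraph $\mathcal H$, a vertex set $S$ is irredundant if each $x\in S$ lies in an edge that meets $S$ only in $x$. Let $\mathcal H^t$ be the transposed hypergraph, obtained by exchanging vertices and edges.

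**Corollary 10.** The maximal irredundant sets of $\mathcal H$ and of $\mathcal H^t$ can be listed together in time polynomial in the size of $\mathcal H$ and the total number of these sets.

*Proof.* As in [7], take the incidence graph of $\mathcal H$ and turn both sides into cliques. Two vertices on opposite sides dominate this graph, so every irredundant set of size at least 3 lies within one side.

A subset of one side with at least two elements can have private neighbours only on the other side. It is therefore irredundant in the graph exactly when it is irredundant in $\mathcal H$ or $\mathcal H^t$, respectively.

So the solutions of size at least 3 of the graph are exactly the required sets of size at least 3. There are only polynomially many smaller sets, and they are handled by brute force. Now apply Theorem A. ∎

The hardness result of Boros and Makino [6] therefore depends on hypergraphs whose transposes have superpolynomially more maximal irredundant sets. The closed-neighbourhood hypergraph of a graph is its own transpose, so this cannot happen for graphs.

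We leave open whether the maximal irredundant sets of a graph can be listed with polynomial delay. The exact growth rate of their maximum number also remains open; see [10, 11] for lower bounds and results on graph classes.
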